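\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage[a4paper,top=3cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amsthm,amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\pa}{\partial}

\title[Alternating links in thickened surfaces and trees]{Hyperbolicity of alternating links in thickened surfaces via actions on trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Adams, Albors-Riera, Haddock, Li, Nishida, Reinoso and Wang carried Menasco's hyperbolicity theorem from $S^3$ to thickened surfaces, proving it for all prime, fully alternating links in $S\times I$. We give a short proof of their theorem in which no surface is ever put in position with respect to the diagram. Suppose the link group acts on a tree so that $\pi_1(S)$ fixes a vertex and each meridian fixes exactly one. At every crossing, the vertex of the overstrand is then the midpoint of the vertices of the two understrands. Adding up one inequality over the crossings shows that all these vertices coincide. This single fact is used to rule out essential spheres, tori and annuli.
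\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

By a theorem of W.~Menasco~\cite{menasco}, the 2-braid links are the only prime, non-split alternating links in $S^3$ that fail to be hyperbolic. C.~Adams, C.~Albors-Riera, B.~Haddock, Z.~Li, D.~Nishida, B.~Reinoso and L.~Wang~\cite{adams} found the counterpart for thickened surfaces. The purpose of this paper is to give a simpler proof of their result. Throughout, $S$ is a closed, connected, orientable surface of genus $g\geq 1$, and $I=[0,1]$.

\begin{definition}
A link $L\subset S\times I$ is \emph{fully alternating} if it has a projection $P$ on $S$ such that overcrossings and undercrossings alternate along each component, and $S\setminus P$ is a union of disjoint open disks.
\end{definition}

\begin{definition}
A link $L\subset S\times I$ is \emph{prime} if every sphere that meets $L$ transversely in two points bounds a ball that meets $L$ in a single unknotted arc.
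\end{definition}

\begin{theorem}[{\cite[Theorem 1]{adams}}]
\label{thm:main}
Every prime, fully alternating link $L\subset S\times I$ is hyperbolic. More precisely, if $g=1$ then $S\times(0,1)\setminus L$ has a complete hyperbolic metric of finite volume, and if $g\geq 2$ then $S\times I\setminus L$ has such a metric with totally geodesic boundary.
\end{theorem}

As usual, the proof consists of excluding certain surfaces from the link exterior.

\begin{definition}
Let $F$ be a compact, connected, orientable surface, properly embedded in an orientable 3-manifold, that is neither a sphere nor a disk. We call $F$ \emph{essential} if it is incompressible (equivalently, by the loop theorem, $\pi_1$-injective) and is not parallel into the boundary.
\end{definition}

Besides elementary facts about irreducible manifolds and incompressible surfaces (see~\cite{hatcher,hempel}), we use three classical theorems. In each, $X$ is a compact, connected, orientable 3-manifold.

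\begin{enumerate}[label=(\Alph*)]
\item \emph{Thurston's hyperbolization theorem}~\cite{thurston,morgan}. Suppose that $X$ is irreducible, that $\pa X$ is nonempty, incompressible and free of spheres, and that $X$ contains no essential torus or annulus. Then $X$, with its boundary tori removed, has a complete hyperbolic metric of finite volume with totally geodesic boundary.

\item \emph{Stallings' product theorem}~\cite[Theorem 10.2]{hempel}. Suppose that $X$ is irreducible and that $F\subset\pa X$ is a compact, connected surface that is not simply connected. If $\pi_1(F)\to\pi_1(X)$ is an isomorphism, then $(X,F)\cong(F\times I,F\times\{0\})$.

\item \emph{Dehn's lemma for annuli}, due to Shapiro and Whitehead~\cite{SW}. If two disjoint simple closed curves on $\pa X$ are freely homotopic in $X$ and are not null-homotopic in $X$, then they cobound a properly embedded annulus.
\end{enumerate}

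In Section~\ref{sec:tree} we prove a fixed point lemma for actions of the link group on trees (Lemma~\ref{lem:tree}). This is the only argument that involves the diagram. Applied to the tree dual to a surface, it excludes essential spheres and shows that a closed essential surface, or one with boundary on $S\times\{0\}$, must carry a meridian. In Section~\ref{sec:annulus} we deduce that there are no essential tori or annuli, which proves Theorem~\ref{thm:main}.

The original proof in~\cite{adams} follows Menasco. It places bubbles at the crossings, minimizes the number of saddles and intersection curves of a surface, and finds an innermost curve by an Euler characteristic count. Annuli then require a doubling argument, a homology computation and the minimality of the crossing number of reduced alternating diagrams. J.~Howie and J.~Purcell~\cite{HP} treat more general ambient manifolds, starting from a diagrammatic primeness condition, by developing normal surface theory and combinatorial area for angled chunks. The thickened torus is also studied in~\cite{CKP}. The proof below uses none of these tools, and the projection need not be reduced. We do not revisit the other results of~\cite{adams}, on detecting primeness and on other ambient manifolds, and we do not use them.

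Lemma~\ref{lem:tree} appears to be new, but it has antecedents. S.~Boyer, C.~Gordon and L.~Watson~\cite{BGW} showed that the double branched cover of a non-split alternating link has a non-left-orderable group, by labeling the arcs with group elements and considering an extremal label. Our midpoint relation is the analogue in a tree of the relation in their argument, and of the Fox coloring rule $2a=b+c$. The inequality we sum is the Bruhat--Tits inequality for a tree (see~\cite{BH}). Lemma~\ref{lem:meridian} is a form of Menasco's meridian lemma, which W.~Lin~\cite{lin} has also extended to fully alternating links. The passage from a meridian on a torus to a twice-punctured sphere comes from~\cite{menasco,adams}. The last step for annuli is the standard argument of~\cite[Lemma 1.16]{hatcher}, which is used in~\cite{adams} as well.

\section{Eliminating surfaces that carry no meridian}
\label{sec:tree}

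Let $L$ be a link with a fully alternating projection $P$. In this section $L$ need not be prime. Write
\[
M=S\times I\setminus\mathring N(L),\qquad S_0=S\times\{0\},\qquad S_1=S\times\{1\}.
\]
Choose a basepoint on $S_1$, and let $G=\pi_1(M)$ and $\Gamma=\pi_1(S_1)\subset G$. Note that $\pa M$ has at least three components.

A \emph{meridian} is a curve on $\pa N(L)$ that bounds a meridian disk of $N(L)$. It is null-homotopic in $S\times I$. On the other hand, after embedding $S\times I$ in $S^3$, linking number with the corresponding component of $L$ gives a homomorphism $G\to\mathbb Z$ sending the meridian to $\pm1$. So in $G$ a meridian is neither trivial nor a proper power.

Since its regions are disks and $S$ is not a sphere, $P$ is the 1-skeleton of a cell decomposition of $S$ whose vertices are the crossings. Hence its preimage $\widetilde P$ in the universal cover $\widetilde S\cong\mathbb R^2$ is connected. An \emph{arc} of $P$ or $\widetilde P$ is a strand running from one undercrossing to the next. Because $P$ is alternating, \emph{every arc passes over exactly one crossing}.

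Orient $L$, and lift the basepoint to the plane $\widetilde S\times\{1\}$. Each arc $a$ of $\widetilde P$ has a Wirtinger loop, which travels in this plane to a point above $a$, descends, circles $a$ once positively, and returns. Let $m_a\in G$ be the class of its projection to $M$; it is freely homotopic to a meridian. The Wirtinger loops generate the fundamental group of the complement of the lifted link, which is the kernel of $G\to\pi_1(S\times I)$, and $\Gamma$ maps isomorphically onto $\pi_1(S\times I)$. Thus, letting $\Gamma$ act on $\widetilde S$ by deck transformations, we have the usual description of $G$ (see~\cite[Section 2]{CSW}):
\begin{enumerate}[label=(W\arabic*)]
\item $G$ is generated by $\Gamma$ and the elements $m_a$;
\item $m_{\gamma a}=\gamma m_a\gamma^{-1}$ for all $\gamma\in\Gamma$;
\item $m_c=m_a^{\pm1}m_bm_a^{\mp1}$ at a crossing of $\widetilde P$ with over-arc $a$ and under-arcs $b$ and $c$.
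\end{enumerate}

\begin{lemma}
\label{lem:tree}
Suppose $G$ acts on a simplicial tree so that $\Gamma$ fixes a vertex and each $m_a$ fixes exactly one vertex. Then $G$ fixes a vertex.
\end{lemma}

\begin{proof}
Let $v_a$ be the vertex fixed by $m_a$, let $o$ be a vertex fixed by $\Gamma$, and let $h(a)$ be the distance from $o$ to $v_a$. By (W2), $v_{\gamma a}=\gamma v_a$ for all $\gamma\in\Gamma$.

Consider a crossing with over-arc $a$ and under-arcs $b$ and $c$. By (W3), $v_c=m_a^{\pm1}v_b$. So $m_a^{\pm1}$ takes the geodesic $[v_a,v_b]$ to the geodesic $[v_a,v_c]$, and the two have the same length $r$. If $r>0$, their first edges are different, since $m_a$ fixes no neighbor of $v_a$. Hence at least one of them, say $[v_a,v_b]$, leads away from $o$, and $h(b)=h(a)+r$. The triangle inequality gives $h(c)\geq|h(a)-r|$. Therefore
\begin{equation}
\label{eq:convex}
h(b)^2+h(c)^2-2h(a)^2\ \geq\ 2r^2,
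\end{equation}
and this also holds when $r=0$.

Both $h$ and $r$ are $\Gamma$-invariant, so they are defined on the arcs and on the crossings of $P$, respectively. Add up \eqref{eq:convex} over the crossings of $P$. On the left, an arc $a$ contributes $h(a)^2$ at each of its two ends, and $-2h(a)^2$ at the one crossing that it passes over. The total is zero, and so $r=0$ at every crossing.

Since $\widetilde P$ is connected, all the $v_a$ are equal to a single vertex $v$. It is fixed by every $m_a$, and also by $\Gamma$, because $\gamma v_a=v_{\gamma a}$. By (W1), it is fixed by $G$.
\end{proof}

For the rest of this section, $F$ denotes a compact, connected, orientable surface properly embedded in $M$, whose boundary is empty or lies on $S_0$. Every loop can be homotoped in $S\times I$ into $S_1$, which misses $F$, so every loop transverse to $F$ crosses it an even number of times. Thus $F$ cuts $M$ into two compact pieces, its \emph{sides}.

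\begin{definition}
The surface $F$ \emph{carries a meridian} if some meridian can be freely homotoped into $F$ without leaving the side that contains it.
\end{definition}

\begin{lemma}
\label{lem:side}
If $F$ is $\pi_1$-injective and carries no meridian, then $\pi_1(F)\to\pi_1(Z)$ is an isomorphism for one of its sides $Z$.
\end{lemma}

\begin{proof}
If $Y$ and $Z$ are the sides, then $G=\pi_1(Y)*_{\pi_1(F)}\pi_1(Z)$. Let $G$ act on the Bass--Serre tree of this amalgam~\cite[Section I.4]{serre}. Recall that the vertex stabilizers are the conjugates of the two factors. At the vertex belonging to a factor, the stabilizers of the incident edges are the conjugates of $\pi_1(F)$ within that factor.

Since $S_1$ lies in one side, $\Gamma$ fixes a vertex. A meridian also lies in one side, so it is represented by an element $m$ of the corresponding factor, and $m$ fixes the vertex of that factor. If $m$ fixed a second vertex, it would fix the geodesic between the two, and hence an edge at the first. Then $m$ would be conjugate into $\pi_1(F)$ within its factor, so $F$ would carry a meridian. Therefore each $m_a$ fixes exactly one vertex.

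By Lemma~\ref{lem:tree}, $G$ fixes a vertex, so one factor, say $\pi_1(Y)$, is all of $G$. The two factors intersect in $\pi_1(F)$, and so $\pi_1(Z)=\pi_1(F)$.
\end{proof}

\begin{lemma}
\label{lem:sphere}
The manifold $M$ is irreducible, and its boundary is incompressible.
\end{lemma}

\begin{proof}
A sphere $F\subset M$ carries no meridian, because meridians are nontrivial in $G$. By Lemma~\ref{lem:side} it has a simply connected side $Z$. Every component of $\pa M$ contains a loop that is nontrivial in $G$, so $Z$ misses $\pa M$. Now $F$ bounds a ball $B$ in the irreducible manifold $S\times I$. As $Z$ misses $S_0$ we have $Z=B\cap M$, and as $Z$ misses $\pa N(L)$ we have $Z=B$. Thus $M$ is irreducible.

The surfaces $S_0$ and $S_1$ are incompressible already in $S\times I$. If a torus of $\pa N(L)$ were compressible, the irreducible manifold $M$ would be a solid torus, whereas $\pa M$ is disconnected.
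\end{proof}

\begin{lemma}
\label{lem:meridian}
If $F$ is essential, then it carries a meridian. In particular, if $\pi_1(F)\to\pi_1(S\times I)$ is injective, then $F$ is not essential.
\end{lemma}

\begin{proof}
Suppose $F$ is essential and carries no meridian, and let $Z$ be the side given by Lemma~\ref{lem:side}. A sphere in $Z$ bounds a ball in $M$, and this ball cannot contain $F$, so $Z$ is irreducible. By (B), $Z$ is a product $F\times I$. Hence $F$ is boundary-parallel, a contradiction. The second statement follows because a meridian is nontrivial in $G$ but trivial in $\pi_1(S\times I)$.
\end{proof}

\section{Eliminating essential tori and annuli}
\label{sec:annulus}

From now on the fully alternating link $L$ is prime. This hypothesis enters only through the next lemma.

\begin{lemma}
\label{lem:torus}
The manifold $M$ contains no essential torus.
\end{lemma}

\begin{proof}
Suppose $F$ is an essential torus. By Lemma~\ref{lem:meridian}, some meridian is homotopic within its side to a loop on $F$. This loop is neither trivial nor a proper power, so we may take it to be simple. By (C), applied to that side, the two curves cobound an embedded annulus. Adding a meridian disk of $N(L)$ gives a disk $D$ that meets $L$ once and meets $F$ exactly in the essential curve $\pa D$.

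Thicken $D$ to a cylinder $H=D\times I$ that meets $F$ in $\pa D\times I$ and meets $L$ in its core arc. Surgering $F$ along $H$ gives a sphere that meets $L$ twice. By primeness, this sphere bounds a ball $B$ such that $B\cap L$ is an unknotted arc.

If $H$ lies outside $B$, then $F$ bounds the solid torus $B\cup H$, which meets $L$ exactly in a core circle. Then $F$ is parallel to a torus of $\pa N(L)$. If $H$ lies inside $B$, then it is a regular neighborhood of the unknotted arc, so the closure of $B\setminus H$ is a solid torus that is bounded by $F$ and misses $L$. Then $F$ is compressible. In neither case is $F$ essential.
\end{proof}

\begin{lemma}
\label{lem:joining}
No incompressible annulus in $M$ joins $S_0$ to a different component of $\pa M$.
\end{lemma}

\begin{proof}
Suppose that $A$ joins $S_0$ to a component $C\neq S_0$, and let $Q$ be a regular neighborhood of $A\cup C$. The frontier of $Q$ is obtained from a parallel copy of $C$ by cutting along the curve $A\cap C$ and attaching two parallel copies of $A$. Its boundary lies on $S_0$.

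Each component $F$ of this frontier is $\pi_1$-injective in $S\times I$. Indeed, if $C=S_1$, then $F$ is homotopic to a subsurface of $S_1$ bounded by essential curves. If $C\subset\pa N(L)$, then $F$ is an annulus whose core is homotopic to the essential curve $A\cap S_0$, and this has infinite order in $\pi_1(S\times I)$. In both cases $F$ is not a disk, so by Lemma~\ref{lem:meridian} it is boundary-parallel.

Let $C'$ be a third component of $\pa M$. A generic path from $C$ to $C'$ crosses the frontier of $Q$ an odd number of times, so it crosses some component $F$ an odd number of times. Then $C$ and $C'$ lie in different sides of $F$, and so each side has disconnected boundary. But one side is a product $F\times I$, whose boundary is connected because $\pa F\neq\emptyset$. This is a contradiction.
\end{proof}

\begin{lemma}
\label{lem:annulus}
The manifold $M$ contains no essential annulus.
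\end{lemma}

\begin{proof}
Let $A$ be an essential annulus, and suppose first that it meets $S_0\cup S_1$. Reflecting $I$ takes $L$ to another prime, fully alternating link, so we may assume that $A$ meets $S_0$. By Lemma~\ref{lem:joining}, all of $\pa A$ lies on $S_0$. These curves are essential in $S_0$, so $A$ is $\pi_1$-injective in $S\times I$, contrary to Lemma~\ref{lem:meridian}.

Hence $\pa A\subset\pa N(L)$. Let $Q$ be a regular neighborhood of the union of $A$ with the one or two boundary tori that it meets. This union is foliated by circles parallel to the curves of $\pa A$, so $Q$ is a circle bundle whose fiber is nontrivial in $G$. The frontier of $Q$ consists of tori, and by the parity argument above, one of them, $F$, separates $Q$ from $S_0$. The torus $F$ does not lie in a ball, since it contains a fiber. It does not bound a solid torus, since each of its sides contains a component of $\pa M$. As $M$ is irreducible, $F$ is incompressible, and by Lemma~\ref{lem:torus} one of its sides is a product $F\times I$.

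If that side contains $Q$, then $A$ is an incompressible annulus in a thickened torus with both boundary curves on the same boundary torus, so $A$ is boundary-parallel. If that side contains $S_0$, take an annulus of fibers in $Q$ from $\pa N(L)$ to $F$, and extend it across the product to $S_0$. This contradicts Lemma~\ref{lem:joining}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The boundary of $M$ consists of tori and two surfaces of genus $g\geq1$. Lemmas~\ref{lem:sphere}, \ref{lem:torus} and~\ref{lem:annulus} supply the remaining hypotheses of (A). Removing the boundary tori from $M$ leaves a copy of $S\times(0,1)\setminus L$ when $g=1$, and of $S\times I\setminus L$ when $g\geq2$. So (A) gives the required metric.
\end{proof}

\begin{thebibliography}{99}

\bibitem{adams}
C.~Adams, C.~Albors-Riera, B.~Haddock, Z.~Li, D.~Nishida, B.~Reinoso and L.~Wang, \emph{Hyperbolicity of links in thickened surfaces}, Topology Appl. \textbf{256} (2019), 262--278; arXiv:1802.05770.

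\bibitem{BGW}
S.~Boyer, C.~McA.~Gordon and L.~Watson, \emph{On L-spaces and left-orderable fundamental groups}, Math. Ann. \textbf{356} (2013), 1213--1245; arXiv:1107.5016.

\bibitem{BH}
M.~Bridson and A.~Haefliger, \emph{Metric Spaces of Non-Positive Curvature}, Springer, 1999.

\bibitem{CSW}
J.~S.~Carter, D.~Silver and S.~Williams, \emph{Invariants of links in thickened surfaces}, Algebr. Geom. Topol. \textbf{14} (2014), 1377--1394; arXiv:1304.4655.

\bibitem{CKP}
A.~Champanerkar, I.~Kofman and J.~Purcell, \emph{Geometry of biperiodic alternating links}, J. Lond. Math. Soc. (2) \textbf{99} (2019), 807--830.

\bibitem{hatcher}
A.~Hatcher, \emph{Notes on Basic 3-Manifold Topology}, lecture notes, Cornell University.

\bibitem{hempel}
J.~Hempel, \emph{3-Manifolds}, Ann. of Math. Studies 86, Princeton University Press, 1976.

\bibitem{HP}
J.~Howie and J.~Purcell, \emph{Geometry of alternating links on surfaces}, Trans. Amer. Math. Soc. \textbf{373} (2020), 2349--2397; arXiv:1712.01373.

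\bibitem{lin}
W.~Lin, \emph{A meridian lemma for fully alternating links in thickened surfaces}, arXiv:2203.06858.

\bibitem{menasco}
W.~Menasco, \emph{Closed incompressible surfaces in alternating knot and link complements}, Topology \textbf{23} (1984), 37--44.

\bibitem{morgan}
J.~Morgan, \emph{On Thurston's uniformization theorem for three-dimensional manifolds}, in The Smith Conjecture, Academic Press, 1984, 37--125.

\bibitem{serre}
J.-P.~Serre, \emph{Trees}, Springer, 1980.

\bibitem{SW}
A.~Shapiro and J.~H.~C.~Whitehead, \emph{A proof and extension of Dehn's lemma}, Bull. Amer. Math. Soc. \textbf{64} (1958), 174--178.

\bibitem{thurston}
W.~Thurston, \emph{Three dimensional manifolds, Kleinian groups and hyperbolic geometry}, Bull. Amer. Math. Soc. (N.S.) \textbf{6} (1982), 357--381.

\end{thebibliography}

\end{document}
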